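\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Divergence of mock Fourier series by Jensen's inequality]{Divergence of mock and scrambled Fourier series by Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Sun proved that the Dirichlet kernels of a mock Fourier series grow exponentially in $L^1$ when the geometric mean of the polynomial of frequency digits exceeds one, and that the series of some continuous function then diverges. We prove their theorem by one application of Jensen's inequality, without ergodic theory, symbolic coding or a non-overlap theorem. A separate short argument recovers their Ruelle operator criterion without the Ruelle--Perron--Frobenius theorem.
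\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jorgensen and Pedersen \cite{JP98} discovered that a singular measure can have an orthonormal basis of exponentials. Their example is the Cantor measure with scale $4$ and digits $\{0,2\}$, and the frequencies are the nonnegative integers written in base $4$ with the digits $\{0,1\}$. Strichartz \cite{Str06} showed that the resulting \emph{mock Fourier series} converge uniformly for all continuous functions. Almost everywhere convergence for integrable functions was obtained recently by Tang and Wu \cite{TW26}; see \cite{AJL26a} for other frequency digits.

Dutkay, Han and Sun \cite{DHS14} found that convergence depends on the choice of these digits. Their main theorem \cite[Theorem 2.3]{DHS14} says that if a certain geometric mean $\Delta$ is larger than $1$, then the $L^1$-norms of the Dirichlet kernels grow exponentially, and some continuous function has unbounded partial sums at the origin. Their proof first shows, through the open set condition, that the measure has no overlap. It then identifies the dynamics with a Bernoulli shift and applies the theorems of Birkhoff and Egorov. Pan and Ai \cite{PA23} use the same ergodic argument in their work on divergence on sets of positive measure. Ai, Jiang and Lei \cite{AJL26b} obtain linear lower bounds, and divergence on a dense set, for a family of two-digit spectra.

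In this note we prove the theorem of Dutkay, Han and Sun, in its full generality, by comparing the arithmetic and geometric means of the kernel. The $n$-th kernel is a product of $n$ dilates of one trigonometric polynomial, each with geometric mean $\Delta$, and of one more factor, which comes from the extreme cycles. Only the zeros of this last factor need attention, and adding $1$ to the modulus of the kernel disposes of them. The complete proof consists of Lemma \ref{lem:mu}, Proposition \ref{pr:product} and the proof of Theorem \ref{th:main}. It uses Jensen's inequality, bounded convergence and the uniform boundedness principle. Sections \ref{sec:ruelle} and \ref{sec:leb}, which treat the other divergence criteria of \cite{DHS14}, are not needed for it.

The product formula for the kernel is from \cite{DHS14} and is reproved here. The passage from large kernels to divergence is the classical one \cite[Chapter 5]{Rud87}. The bound of a geometric mean by an $L^1$-norm is also classical, and is familiar in the study of Mahler measures and generalized Riesz products; see \cite{BE95,AN13}. In \cite[Proposition 2.4]{DHS14}, Jensen's inequality serves to bound $\Delta$ from above. Our contribution is to apply it to the kernel itself, by way of \eqref{eq:key}. We do not know of an earlier proof of the theorem along these lines. Results of \cite{DHS14} are numbered as in the arXiv version.

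\begin{definition}\label{def:had}
Write $e_t(x)=e^{2\pi itx}$. Fix an integer $R\ge2$ and sets $B,L\subset\bz$, each containing $0$ and having $N$ elements. We assume throughout that $(B,L)$ is a \emph{Hadamard pair}, meaning that
$$H=N^{-1/2}\left(e^{2\pi i bl/R}\right)_{b\in B,\,l\in L}$$
is unitary. Put
$$m_B=\frac1N\sum_{b\in B}e_b,\qquad m_L=\frac1N\sum_{l\in L}e_l,\qquad p=Nm_L.$$
If $N=1$ then $p=1$ and the divergence criteria are vacuous. So we take $N\geq2$, and we set $d=\gcd B\geq 1$.
\end{definition}

\begin{definition}
Let $\tau_b(x)=(x+b)/R$. The \emph{invariant measure} $\mu$ is the unique Borel probability measure on $\br$ such that
\begin{equation}\label{eq:inv}
\int f\,d\mu=\frac1N\sum_{b\in B}\int f\circ\tau_b\,d\mu
\end{equation}
for all bounded Borel functions $f$. Its support is the compact set $X$ with $X=\bigcup_{b\in B}\tau_b(X)$; see \cite{Hut81}. By monotone convergence, \eqref{eq:inv} also holds for Borel functions that are only bounded above. The norm of $L^1(\mu)$ is denoted by $\|\cdot\|_1$.
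\end{definition}

We need two facts about $\mu$.

\begin{lemma}\label{lem:mu}\leavevmode
\begin{enumerate}
\item[(i)] If a Borel function $g$ is $d$-periodic and bounded above, then $\int g(R^kx)\,d\mu(x)=\int g\,d\mu$ for all integers $k\ge0$.
\item[(ii)] The measure $\mu$ has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $g(R\tau_bx)=g(x+b)=g(x)$, the case $k=1$ is \eqref{eq:inv}. The function $g(Rx)$ is again $d$-periodic, so we can iterate.

(ii) The rows of $H$ are distinct, so the elements of $B$ are distinct modulo $R$. By \eqref{eq:inv},
$$\mu(t+\bz)=\frac1N\sum_{b\in B}\mu(Rt-b+R\bz)\le\frac1N\,\mu(Rt+\bz).$$
Hence $s=\sup_t\mu(t+\bz)$ satisfies $s\le s/N$, and $s=0$.
\end{proof}

\section{The Dirichlet kernel}

\begin{definition}
An \emph{extreme $L$-cycle} is a set $\{x_0,\dots,x_{q-1}\}\subset\br$ such that $Rx_{j+1}-x_j\in L$ and $|m_B(x_j)|=1$ for all $j$ modulo $q$. Let $-\Lambda_0$ be the union of all extreme $L$-cycles, and let $\Lambda_{n+1}=R\Lambda_n+L$. The \emph{Dirichlet kernels} and the \emph{partial sums} of $f\in L^1(\mu)$ are
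$$D_n=\sum_{\lambda\in\Lambda_n}e_\lambda,\qquad s_n(f;x)=\int f(y)D_n(x-y)\,d\mu(y).$$
\end{definition}

By \cite{DJ06}, the exponentials with frequencies in $\bigcup_n\Lambda_n$ form an orthonormal basis of $L^2(\mu)$. This explains the terminology, but it will not be used.

\begin{proposition}\label{pr:product}
Each $D_n$ is a nonzero $d$-periodic trigonometric polynomial, and $D_{n+1}(x)=p(x)D_n(Rx)$. Therefore
\begin{equation}\label{eq:product}
D_n(x)=D_0(R^nx)\prod_{k=0}^{n-1}p(R^kx).
\end{equation}
\end{proposition}

\begin{proof}
If $|m_B(x)|=1$, then all the numbers $e_b(x)$, $b\in B$, equal $e_0(x)=1$, so $x\in d^{-1}\bz$. A point $x$ of largest modulus in a cycle satisfies $R|x|\le|x|+\max_{l\in L}|l|$. Thus $\Lambda_0$ is a finite subset of $d^{-1}\bz$, and it contains $0$. By induction the same is true of every $\Lambda_n$.

Suppose $R\lambda+l=R\lambda'+l'$ with $\lambda,\lambda'\in\Lambda_n$ and $l,l'\in L$. Then $b(l-l')/R=b(\lambda'-\lambda)\in\bz$ for all $b\in B$. The columns $l$ and $l'$ of $H$ therefore agree, so $l=l'$ and $\lambda=\lambda'$. Summing $e_{R\lambda+l}$ over all pairs $(\lambda,l)$ now gives the recursion.
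\end{proof}

\begin{theorem}[Dutkay--Han--Sun]\label{th:main}
Suppose that
$$\Delta:=\exp\left(\int\log|Nm_L|\,d\mu\right)>1.$$
\begin{enumerate}
\item[(i)] If $1<\rho<\Delta$, then $\|D_n\|_1\geq\rho^n$ for all large $n$.
\item[(ii)] There is a continuous $d$-periodic function $f$ for which the sequence $s_n(f;0)$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $|p|\le N$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:key}
1+|D_n(x)|\ \geq\ \bigl(N^{-n}+|D_0(R^nx)|\bigr)\prod_{k=0}^{n-1}|p(R^kx)|.
\end{equation}
Take logarithms and integrate. Using Jensen's inequality on the left and Lemma \ref{lem:mu}(i) on the right, we get
$$\frac1n\log\bigl(1+\|D_n\|_1\bigr)\ \geq\ \log\Delta+\int\frac1n\log\bigl(N^{-n}+|D_0|\bigr)\,d\mu .$$
The last integrand lies between $-\log N$ and $\log(1+\#\Lambda_0)$, and it tends to $0$ wherever $D_0\neq0$. This is almost everywhere, because $D_0$ has only countably many zeros and $\mu$ has no atoms. So the integral tends to $0$. Hence $1+\|D_n\|_1\geq\Delta^ne^{o(n)}$, which proves (i).

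(ii) The maps $f\mapsto s_n(f;0)=\int f\,\overline{D_n}\,d\mu$ are bounded functionals on the Banach space of continuous $d$-periodic functions. The functions $f_n=D_n/(1+|D_n|)$ lie in its unit ball, and
$$s_n(f_n;0)=\int\frac{|D_n|^2}{1+|D_n|}\,d\mu\geq\|D_n\|_1-1\longrightarrow\infty .$$
The uniform boundedness principle gives (ii).
\end{proof}

\subsection{Ruelle operators}\label{sec:ruelle}

A second criterion \cite[Theorem 2.7]{DHS14} is stated in terms of a transfer operator. It is proved there with an eigenfunction supplied by the Ruelle--Perron--Frobenius theorem. We use instead a Lipschitz estimate of the kind introduced by Doeblin and Fortet \cite{DF37}. For related growth rates on the circle, see \cite{CV16}.

\begin{definition}
Let $w_b=|m_L\circ\tau_b|$. The \emph{Ruelle operator} on $C(X)$ is
$$R_Lf=\sum_{b\in B}w_b\cdot(f\circ\tau_b).$$
Put $F_n=R_L^n1$ and $M_n=\max_XF_n$. Positivity of $R_L$ gives $M_{n+k}\le M_nM_k$, so we may define
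$$\mathfrak D=\lim_{n\to\infty} M_n^{1/n}=\inf_{n\geq1}M_n^{1/n}.$$
\end{definition}

\begin{theorem}\label{th:ruelle}
There is $c>0$ such that, for all $n\geq0$,
\begin{equation}\label{eq:two}
c\,\mathfrak D^n\le cM_n\le\|D_n\|_1\le\|D_0\|_1M_n .
\end{equation}
In particular, $\|D_n\|_1$ grows exponentially if and only if $\mathfrak D>1$. In that case $s_n(f;0)$ is unbounded for some continuous $f$.
\end{theorem}

\begin{proof}
By \eqref{eq:inv} and Proposition \ref{pr:product}, $\int|D_{n+1}|f\,d\mu=\int|D_n|R_Lf\,d\mu$ for $f\in C(X)$. This gives the identity of \cite[Lemma 2.8]{DHS14},
\begin{equation}\label{eq:dual}
\|D_n\|_1=\int|D_0|F_n\,d\mu,
\end{equation}
and with it the last inequality in \eqref{eq:two}. The first holds by the definition of $\mathfrak D$. It remains to prove the middle one.

The vector $(m_L(\tau_bx))_{b\in B}$ is the image under $H$ of the unit vector $N^{-1/2}(e_l(x/R))_{l\in L}$. So $\sum_bw_b^2=1$. Since $B$ has distinct residues modulo $R$, we have $N\le R$, and thus
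$$1\le\sum_{b\in B}w_b\le\sqrt R.$$
The lower bound shows that $F_n$, and hence $M_n$, is nondecreasing in $n$. Write $\Lip$ for the Lipschitz constant on $X$ and let $K=\sum_b\Lip w_b$. Each $\tau_b$ contracts by $1/R$, so the upper bound gives
$$\Lip F_{n+1}\le R^{-1/2}\Lip F_n+KM_n.$$
By induction, $\Lip F_n\le AM_n$ with $A=K/(1-R^{-1/2})$. If $F_n$ attains its maximum at $t_n\in X$, then \eqref{eq:dual} yields
$$\|D_n\|_1\geq M_n\,\varphi(t_n),\qquad \varphi(t):=\int|D_0(x)|\max\{0,1-A|x-t|\}\,d\mu(x).$$
The function $\varphi$ is continuous. It is positive on the support $X$ of $\mu$, because $D_0\ne0$ almost everywhere. So we can take $c=\min_X\varphi$.

The last assertion follows from the proof of Theorem \ref{th:main}(ii), which uses only that $\|D_n\|_1\to\infty$.
\end{proof}

\begin{remark}
If $\Delta>1$, then Theorem \ref{th:main}(i) and \eqref{eq:two} give $\mathfrak D=\lim\|D_n\|_1^{1/n}\geq\Delta$. Consequently the endpoint estimate $\|D_n\|_1\geq c\Delta^n$ holds for every $n$.
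\end{remark}

\section{Lebesgue measure}\label{sec:leb}

Suppose now that $B$ and $L$ are complete residue systems modulo $R$ and that $d=1$. The argument then becomes shorter still, and it gives \cite[Theorem 3.4]{DHS14} at the endpoint and with constant $1$.

\begin{definition}
The \emph{Mahler measure} of a nonzero Laurent polynomial $q(z)=az^m\prod_j(z-z_j)$ is
\begin{equation}\label{eq:mahler}
\mathcal M(q)=\exp\left(\int_0^1\log|q(e^{2\pi ix})|\,dx\right)=|a|\prod_j\max\{1,|z_j|\},
\end{equation}
the second equality being Jensen's formula \cite{BE95}. We write $p_L(z)=\sum_{l\in L}z^l$.
\end{definition}

\begin{theorem}\label{th:leb}
Under these assumptions, $\Delta=\mathcal M(p_L)$, and $\|D_n\|_1\geq\mathcal M(p_L)^n$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Let $k\in\bz$. If $R\nmid k$, then \eqref{eq:inv} gives $\int e_k\,d\mu=m_B(k/R)\int e_{k/R}\,d\mu=0$. By Lemma \ref{lem:mu}(i), $\int e_{Rk}\,d\mu=\int e_k\,d\mu$. So these integrals vanish for all $k\ne0$, and the image of $\mu$ in $\br/\bz$ is Lebesgue measure. Hence $\Delta=\mathcal M(p_L)$.

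Since $\Lambda_0\subset\bz$, the kernel $D_0$ is a Laurent polynomial in $e^{2\pi ix}$ with leading coefficient $1$. Thus $\int\log|D_0|\,d\mu\geq0$ by \eqref{eq:mahler}. Jensen's inequality, \eqref{eq:product} and Lemma \ref{lem:mu}(i) now give
$$\log\|D_n\|_1\geq\int\log|D_n|\,d\mu=n\log\Delta+\int\log|D_0|\,d\mu\geq n\log\Delta.\qedhere$$
\end{proof}

\subsection{Scrambled Fourier series}

For $B=\{0,\dots,R-1\}$, the measure $\mu$ is Lebesgue measure on $[0,1]$. The sums $s_n(f;x)$ are then ordinary Fourier sums taken over the sets $\Lambda_n$, and they are called \emph{scrambled} in \cite{DHS14}. Theorems \ref{th:main} and \ref{th:leb} give the following.

\begin{corollary}
Let $L\ni0$ be a complete residue system modulo $R$ with $\mathcal M(p_L)>1$. Then $\int_0^1|D_n(x)|\,dx\geq\mathcal M(p_L)^n$ for all $n$, and the scrambled Fourier sums of some continuous $1$-periodic function are unbounded at $0$.
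\end{corollary}

\begin{example}
Consider the case $R=3$, $L=\{0,1,5\}$ from \cite{DHS14}. Here
$$p_L(z)=(z^2+z+1)(z^3-z^2+1).$$
Let $\theta=1.3247\ldots$ be the real solution of $\theta^3=\theta+1$. The cubic factor has the real root $-1/\theta$ and two complex conjugate roots with product $\theta$. So $\mathcal M(p_L)=\theta$, and $\int_0^1|D_n(x)|\,dx\geq\theta^n$ for every $n$.
\end{example}

\begin{thebibliography}{AJL26b}

\bibitem[AJL26a]{AJL26a}
W.-H. Ai, Q.-K. Jiang and X.-J. Lei,
Endpoint convergence and heat summation for scaled two-digit Cantor spectra,
arXiv:2612.14155.

\bibitem[AJL26b]{AJL26b}
W.-H. Ai, Q.-K. Jiang and X.-J. Lei,
Spectral dilations and mock Fourier divergence for two-seed Cantor spectra,
arXiv:2612.14159.

\bibitem[AN13]{AN13}
e. H. el Abdalaoui and M. G. Nadkarni,
Calculus of generalized Riesz products,
arXiv:1307.6513.

\bibitem[BE95]{BE95}
P. Borwein and T. Erd\'elyi,
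\emph{Polynomials and polynomial inequalities},
Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem[CV16]{CV16}
X. Chen and H. Volkmer,
On transfer operators on the circle with trigonometric weights,
arXiv:1610.07658.

\bibitem[DF37]{DF37}
W. Doeblin and R. Fortet,
Sur des cha\^{\i}nes \`a liaisons compl\`etes,
\emph{Bull. Soc. Math. France} 65 (1937), 132--148.

\bibitem[DHS14]{DHS14}
D. E. Dutkay, D. Han and Q. Sun,
Divergence of the mock and scrambled Fourier series on fractal measures,
\emph{Trans. Amer. Math. Soc.} 366 (2014), 2191--2208; arXiv:1103.4380.

\bibitem[DJ06]{DJ06}
D. E. Dutkay and P. E. T. Jorgensen,
Iterated function systems, Ruelle operators, and invariant projective measures,
\emph{Math. Comp.} 75 (2006), 1931--1970.

\bibitem[Hut81]{Hut81}
J. E. Hutchinson,
Fractals and self-similarity,
\emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem[JP98]{JP98}
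P. E. T. Jorgensen and S. Pedersen,
Dense analytic subspaces in fractal $L^2$-spaces,
\emph{J. Anal. Math.} 75 (1998), 185--228.

\bibitem[PA23]{PA23}
W.-Y. Pan and W.-H. Ai,
Divergence of mock Fourier series for spectral measures,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 153 (2023), 1818--1832; arXiv:2206.01124.

\bibitem[Rud87]{Rud87}
W. Rudin,
\emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem[Str06]{Str06}
R. S. Strichartz,
Convergence of mock Fourier series,
\emph{J. Anal. Math.} 99 (2006), 333--353.

\bibitem[TW26]{TW26}
M.-W. Tang and Z.-Y. Wu,
Almost everywhere convergence of mock Fourier series for the middle-fourth Cantor measure,
arXiv:2607.27796.

\end{thebibliography}

\end{document}
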